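\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\begin{document}

\title[The first moment of standard $L$-functions]{A short proof of the first moment formula for standard $L$-functions on $\Sp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Siegel modular forms, standard $L$-functions, moments, Kitaoka's formula}
\subjclass[2020]{11F46, 11F66, 11F72}

\begin{abstract}
We give a short proof of the asymptotic formula of Blomer and Das for the harmonic first moment of standard $L$-functions of Siegel cusp forms of degree two and large weight $k$. The argument uses no stationary phase analysis, and it improves the error term from $O(k^{-1/4+\varepsilon})$ to $O(k^{-1/2+\varepsilon})$.
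\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Let $k$ be a large even integer. Fix an orthogonal Hecke eigenbasis $\mathcal{B}_k$, with real Fourier coefficients, of the space of Siegel cusp forms of weight $k$ for $\Sp_4(\Z)$, and let $\tilde{\mathcal{B}}_k$ be the subset obtained by removing the Saito--Kurokawa lifts. Each $F\in\mathcal{B}_k$ has a spinor $L$-function $L(s,F)$ of degree four and a standard $L$-function $D(s,F)$ of degree five, both normalized to have center $1/2$. We write
\[
F(Z)=\sum_{T} a_F(T)(\det T)^{\frac k2-\frac34}e(\tr TZ),\qquad \omega_F=c_k\frac{a_F(I)^2}{\|F\|^2},
\]
where $T$ runs over positive definite half-integral matrices, $\|F\|$ is the Petersson norm, and
\[
c_k=\tfrac14\pi^{1/2}(4\pi)^{3-2k}\Gamma(k-3/2)\Gamma(k-2).
\]
For $F\in\tilde{\mathcal{B}}_k$, a theorem of Furusawa and Morimoto \cite{FM}, in the explicit form \cite[Theorem 1.2]{DPSS}, states that
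\begin{equation}\label{boech}
\omega_F=\frac{128\pi^5\Gamma(2k-4)}{\Gamma(2k-1)}\,\frac{L(1/2,F)L(1/2,F\times\chi_{-4})}{L(1,\pi_F,\mathrm{Ad})}.
\end{equation}

Blomer and Das \cite[Theorem 1]{BD} proved the following result for $\eta<1/4$. The purpose of this paper is to give a simpler proof, which also yields a larger range of $\eta$.

\begin{theorem}\label{thm1}
Let $\eta<1/2$, let $\gamma$ be Euler's constant, and put
\[
c_0=L(3/2,\chi_{-4})\Big(\frac32\gamma-\frac\pi4-\frac72\log2-\frac52\log\pi\Big)+L'(3/2,\chi_{-4}).
\]
Then
\begin{equation}\label{main1}
\mathcal{M}_k:=\sum_{F\in\mathcal{B}_k}\omega_FD(1/2,F)=2L(3/2,\chi_{-4})\log k+c_0+O(k^{-\eta}).
\end{equation}
The lifts contribute $O(k^{-\eta})$ to this sum, and
\begin{equation}\label{main2}
\frac{16\pi^5}{k^3}\sum_{F\in\tilde{\mathcal{B}}_k}\frac{L(1/2,F)L(1/2,F\times\chi_{-4})D(1/2,F)}{L(1,\pi_F,\mathrm{Ad})}=2L(3/2,\chi_{-4})\log k+c_0+O(k^{-\eta}).
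\end{equation}
\end{theorem}

As observed in \cite{BD}, it follows that for every large even $k$ some non-lift $F$ satisfies both $L(1/2,F)L(1/2,F\times\chi_{-4})\neq0$ and $D(1/2,F)>0$.

\subsection{Sketch of the proof}
We write $\mathcal{M}_k$ as a contour integral of the average of $D(1/2+u,F)$ against a kernel of size $k^{2\Re u}$, and we apply Kitaoka's formula to the complete Dirichlet series on the line $\Re u=6$. Nothing is truncated, so the Bessel function always occurs in the form $h_u(x)=x^{-1-u}J_{k-3/2}(x)$. The Laplace transform of $h_0$ is elementary, and it shows in a few lines that the Fourier transform of $h_u$ is $O(k^{-1-\Re u})$. This bound (Lemma \ref{laplace}) is the source of the saving in both off-diagonal terms.

In the rank one term we apply Poisson summation before estimating any exponential sum. The additional variable then produces a binary Gau{\ss} sum, of which we need only the absolute value.

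In the rank two term the sum over the moduli converges trivially, and the problem is to bound the sum of $h_u(x_1)h_u(x_2)$ over a translated lattice of matrices with singular values $x_1,x_2$. Under the usual identification $M_2(\R)\cong\C^2$ the singular values are $|z|\pm|w|$, up to sign. Since they are \emph{linear} in $|z|$ and $|w|$, Fourier inversion separates the variables. We are left with a product of two sums $\sum e^{-p|z|}$ over planar lattices, which Poisson summation evaluates exactly. The product of the two zero frequencies is computed from Bessel's differential equation, and everything else is estimated by absolute values.

\subsection{Earlier work and remarks}
Kitaoka's formula \cite{Ki} was applied to central values by Blomer \cite{Bl}, in the case of spinor $L$-functions. We take from \cite{BD} the treatment of the diagonal term and of the lifts, as well as three ideas for the off-diagonal terms: Poisson summation in the determinant in the rank one term, merging the two matrix variables in the rank two term, and splitting the space of matrices into two planes. What we dispense with are the bounds for Sali\'e-type sums to prime power moduli, Olver's uniform expansion, the integral formula for a product of two Bessel functions, the estimates for oscillatory integrals, and all subdivisions into ranges. In particular, nearly orthogonal matrices require no separate argument.

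For symmetric square $L$-functions in degree one, applying the trace formula to the complete Dirichlet series is an established method; see Balkanova and Frolenkov \cite{BF}, whose exact formula is close to an earlier one of Zagier \cite{Za}. The identity \eqref{hardy} below is, for the untranslated lattice, the one used by Hardy \cite{Ha} in the circle problem. The integral in Lemma \ref{zero} is essentially the Mellin transform of Herz's matrix Bessel function \cite{He}; we evaluate it directly.

\section{Notation and Preliminaries}

\subsection{General notation}
We assume $k\geq20$ and put $\ell=k-3/2$ and $e(x)=e^{2\pi ix}$. The real part of the complex variable $u$ is always called $\sigma$, and $\varepsilon$ is a small positive number. The dependence of our estimates on $\Im u$ will be absorbed by a factor $e^{u^2}$. We therefore write
\[
A\lesssim B\quad\text{if}\quad |A|\leq \kappa e^{\kappa|u|}B
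\]
with a constant $\kappa$ depending at most on $\varepsilon$. For instance, $1/\Gamma(u)\lesssim1$ for $1/2\leq\sigma\leq7$. Bounds written with $\ll_k$ serve only to justify convergence. The sets of integral $2\times2$ matrices with positive and with non-zero determinant are denoted by $M_2^+(\Z)$ and $M_2^*(\Z)$.

We use Poisson summation on $\R^n$ for continuous functions which, together with their Fourier transforms, are $O((1+|x|)^{-n-\varepsilon})$; see \cite[Ch.~VII, Corollary 2.6]{SW}.

\subsection{The standard \texorpdfstring{$L$}{L}-function}
We need two known facts about $D(s,F)$. The first is Andrianov's identity \cite{An}, which in the present normalization (cf.\ \cite[Section 2.2]{BD}) reads
\begin{equation}\label{andr}
a_F(I)D(1/2+u,F)=\zeta(1+2u)L(3/2+u,\chi_{-4})\sum_{M\in\SL_2(\Z)\backslash M_2^+(\Z)}\frac{a_F(MM^\top)}{(\det M)^{1+u}}.
\end{equation}
By Hecke's bound $a_F(T)\ll_F(\det T)^{3/4}$, the series converges absolutely for $\sigma>5/2$. For the second, let
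\[
D_\infty(s)=\pi^{-s/2}(2\pi)^{-2s}\Gamma(s/2)\Gamma(s+k-1)\Gamma(s+k-2).
\]
Then $s(1-s)D_\infty(s)D(s,F)$ is entire, polynomially bounded in vertical strips, and invariant under $s\mapsto1-s$. For non-lifts this is contained in \cite[Theorem 5.2.1]{PSS}. For the lift $F$ of an elliptic eigenform $f$ of weight $2k-2$ it follows from
\begin{equation}\label{lift}
D(s,F)=\zeta(s)L(s+1/2,f)L(s-1/2,f).
\end{equation}
Moving the contour to $\sigma=-6$ and substituting $u\mapsto-u$, we conclude that
\begin{equation}\label{central}
D(1/2,F)=2\int_{(6)}D(1/2+u,F)\frac{D_\infty(1/2+u)}{D_\infty(1/2)}e^{u^2}\frac{1-4u^2}{u}\frac{du}{2\pi i}.
\end{equation}

\subsection{The Kitaoka formula}
For $C\in M_2^*(\Z)$ and a positive definite half-integral matrix $Q$ let
\[
K(Q;C)=\sum e\big(\tr(AC^{-1}Q+C^{-1}D)\big).
\]
Here $\left(\begin{smallmatrix}A&*\\C&D\end{smallmatrix}\right)$ runs over the double cosets in $\Gamma_\infty\backslash\Sp_4(\Z)/\Gamma_\infty$ with lower left block $C$, and $\Gamma_\infty$ is the subgroup of matrices $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$. There are at most $|\det C|^{3/2}$ terms \cite[Section 3]{Bl}. For $X\in\GL_2(\R)$ with singular values $x_1,x_2$ let
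\[
\mathcal{J}(X)=\int_0^{\pi/2}J_\ell(4\pi x_1\sin\theta)J_\ell(4\pi x_2\sin\theta)\sin\theta\,d\theta.
\]
Finally, for half-integral $P=\left(\begin{smallmatrix}p_1&p_2/2\\p_2/2&m\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}s_1&s_2/2\\s_2/2&m\end{smallmatrix}\right)$ let
\begin{equation}\label{defH}
H^\pm(P,S;c)=e\Big(\mp\frac{p_2s_2}{2cm}\Big)\sum_{\substack{d_1,d_2\bmod c\\(d_1,c)=1}}e\Big(\frac{\overline{d_1}(p_1\mp p_2d_2+md_2^2)+s_1d_1+s_2d_2}{c}\Big).
\end{equation}
Kitaoka's formula (\cite{Ki}, in the form \cite[Lemma 1]{Bl}), with one index equal to $I$, is the identity
\begin{equation}\label{kita}
\begin{split}
8c_k\sum_{F\in\mathcal{B}_k}&\frac{a_F(I)a_F(Q)}{\|F\|^2}=8\delta_{Q\sim I}+8\pi^2\sum_{C\in M_2^*(\Z)}\frac{K(Q;C)}{|\det C|^{3/2}}\mathcal{J}(C^{-1}Q^{1/2})\\
&+(-1)^{k/2}\sqrt2\,\pi\sum_\pm\sum_{c,m\geq1}\sum_{U,V}\frac{H^\pm(UQU^\top,V^{-1}V^{-\top};c)}{c^{3/2}m^{1/2}}J_\ell\Big(\frac{4\pi\sqrt{\det Q}}{cm}\Big).
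\end{split}
\end{equation}
Here $\sim$ denotes $\GL_2(\Z)$-equivalence. We take one $U\in\SL_2(\Z)$ for each primitive bottom row $\mathbf{r}$, up to sign, with $\mathbf{r}Q\mathbf{r}^\top=m$, and one $V\in\SL_2(\Z)$ for each primitive first column of squared length $m$. In particular there are $O(m^{\varepsilon})$ matrices $V$. Replacing $U$ by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)U$ with $t\in\Z$ does not change $H^\pm$, as the substitution $d_2\mapsto d_2\pm t$ shows.

\subsection{Exponential sums}
Our first lemma is the standard bound for Gau{\ss} sums.

\begin{lemma}\label{gauss}
Let $B\in M_2^*(\Z)$ be symmetric, let $(a,c)=1$, and let $l$ be an integral polynomial of degree at most one in two variables. Then
\[
\Big|\sum_{x\in(\Z/c\Z)^2}e\Big(\frac{ax^\top Bx+l(x)}{c}\Big)\Big|\leq2c\,|\det B|^{1/2}.
\]
\end{lemma}

\begin{proof}
By differencing, the square of the left side is at most $c^2$ times the number of $y\in(\Z/c\Z)^2$ with $2By\equiv0\pmod c$. By the elementary divisor theorem this number is at most $|\det 2B|$.
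\end{proof}

The second lemma compares a lattice sum with the integral of $e^{-p|z|}$ over $\C$, which equals $2\pi/p^2$.

\begin{lemma}\label{circle}
Let $0<\lambda\leq4\pi$, $z_0\in\C$ and $\Lambda=z_0+\lambda\Z[i]$. For $\Re p>0$ define $E_\Lambda(p)$ by
\[
\lambda^2\sum_{z\in\Lambda}e^{-p|z|}=\frac{2\pi}{p^2}+E_\Lambda(p).
\]
Then for all $\delta>0$ we have, with an absolute implied constant,
\[
\int_{(\delta)}\frac{|E_\Lambda(p)|}{(1+|p|)^3}\,|dp|\ll\delta^{-1/2}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $e^{-p|z|}$ is the Poisson kernel (\cite[Ch.~I, Theorem 1.14]{SW}, continued analytically in $p$). Hence Poisson summation gives
\begin{equation}\label{hardy}
E_\Lambda(p)=\sum_{0\neq\xi\in\frac{2\pi}{\lambda}\Z[i]}\frac{2\pi p\,e^{i\Re(\bar\xi z_0)}}{(p^2+|\xi|^2)^{3/2}}.
\end{equation}
Put $r=|\xi|$, and suppose by symmetry that $\Im p\geq0$. Then $|p+ir|\geq r$ and $r\leq|p|+|p-ir|$, so that $|p^2+r^2|^{-1}\leq r^{-2}(1+|p|/|p-ir|)$. It follows that
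\[
\frac{|p|}{|p^2+r^2|^{3/2}(1+|p|)^3}\ll\frac1{r^3}\Big(\frac1{|p|^{3/2}}+\frac1{|p-ir|^{3/2}}\Big).
\]
The integral of the right side over $\Re p=\delta$ is $O(r^{-3}\delta^{-1/2})$, and $\sum_{\xi\neq0}|\xi|^{-3}\ll1$.
\end{proof}

\subsection{Special functions}
For $0\leq\sigma\leq7$ we define
\[
h_u(x)=\begin{cases}x^{-1-u}J_\ell(x),&x>0,\\0,&x\leq0,\end{cases}\qquad\qquad\tilde h_u(p)=\int_0^\infty h_u(x)e^{-px}\,dx.
\]
Since $J_\ell(x)\ll_k\min(1,x^\ell)$, the function $h_u$ is continuous on $\R$ and $h_u(x)\ll_k(1+|x|)^{-1-\sigma}$. We will use Euler's integrals in the form
\begin{align}
x^{-u}&=\frac1{\Gamma(u)}\int_0^\infty e^{-\delta x}\delta^{u-1}\,d\delta&&(x,\sigma>0),\label{gamma}\\
\int_0^\infty\frac{\delta^{a-1}\,d\delta}{(1+\delta)^{\ell-6}}&=\frac{\Gamma(a)\Gamma(\ell-6-a)}{\Gamma(\ell-6)}\ll k^{-a}&&(1/2\leq a\leq7).\label{beta}
\end{align}

\begin{lemma}\label{laplace}
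For $\Re p=\delta>0$ we have
\begin{equation}\label{h0}
\tilde h_0(p)\ll k^{-1}(1+\delta)^{6-\ell}(1+|p|)^{-6}.
\end{equation}
For $1/2\leq\sigma\leq7$ and $t\in\R$ we have
\begin{equation}\label{hu}
\tilde h_u(it)\lesssim k^{-1-\sigma}(1+|t|)^{-6}.
\end{equation}
\end{lemma}

\begin{proof}
By \cite[6.623.3]{GR},
\[
\tilde h_0(p)=\ell^{-1}v^{-\ell},\qquad v=p+\sqrt{1+p^2},
\]
where the square root has positive real part. Thus $\Re v>0$ and $2p=v-1/v$. Taking real parts gives $2\delta=(1-|v|^{-2})\Re v$. This shows first $|v|>1$, and then $2\delta\leq|v|-|v|^{-1}\leq2(|v|-1)$. Taking absolute values gives $|p|\leq|v|$. Hence $|v|\geq1+\delta$ and $|v|\geq\frac12(1+|p|)$, which proves \eqref{h0}. By \eqref{gamma} and Fubini's theorem,
\[
\tilde h_u(it)=\frac1{\Gamma(u)}\int_0^\infty\tilde h_0(\delta+it)\,\delta^{u-1}\,d\delta,
\]
so \eqref{hu} follows from \eqref{h0} and \eqref{beta}.
\end{proof}

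For $\sigma=6$ and $z,w\in\C$ we put
\begin{equation}\label{defPhi}
\Phi(z,w)=h_u(|z|+|w|)\,h_u(|z|-|w|),\qquad\text{so that}\quad\Phi(z,w)\ll_k(1+|z|+|w|)^{-7}.
\end{equation}

\begin{lemma}\label{zero}
For $\sigma=6$ we have, with respect to Lebesgue measure,
\[
\int_{\C^2}\Phi=2\pi^2u\int_0^\infty J_\ell(x)^2x^{-1-2u}\,dx\lesssim k^{-13}.
\]
\end{lemma}

\begin{proof}
Let $g(a,b)=J_\ell(e^{a+b})J_\ell(e^{a-b})$. Bessel's equation $\frac{d^2}{dy^2}J_\ell(e^y)=(\ell^2-e^{2y})J_\ell(e^y)$ implies
\[
\partial_a\partial_bg=-(e^{2a+2b}-e^{2a-2b})g.
\]
We pass to polar coordinates in $z$ and $w$, and on the set $|z|>|w|$ we substitute $|z|=e^a\cosh b$, $|w|=e^a\sinh b$. This gives
\[
\int_{\C^2}\Phi=\pi^2\int_\R\int_0^\infty(e^{2a+2b}-e^{2a-2b})g(a,b)\,db\;e^{-2ua}\,da=\pi^2\int_\R\partial_ag(a,0)\,e^{-2ua}\,da.
\]
There is no contribution from $b=\infty$, because $J_\ell(x)$ and $xJ_\ell'(x)$ are $\ll_k\min(x,x^\ell)$. One partial integration now yields the stated identity. Finally, by Plancherel's theorem and \eqref{hu},
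\[
\int_0^\infty J_\ell(x)^2x^{-13}\,dx=\frac1{2\pi}\int_\R|\tilde h_{11/2}(it)|^2\,dt\ll k^{-13}.\qedhere
\]
\end{proof}

\section{The diagonal term and the contribution of the lifts}

We combine \eqref{central}, \eqref{andr} and \eqref{kita} with $Q=MM^\top$. Only the class of $M=I$ satisfies $MM^\top\sim I$, and therefore
\begin{equation}\label{start}
\mathcal{M}_k=\int_{(6)}\mathcal{G}(u)\Big(1+\frac{(-1)^{k/2}\sqrt2\,\pi}{8}R_1(u)+\pi^2R_2(u)\Big)\frac{du}{2\pi i},
\end{equation}
where, with $M$ running over $\SL_2(\Z)\backslash M_2^+(\Z)$,
\begin{align*}
\mathcal{G}(u)&=2\zeta(1+2u)L(3/2+u,\chi_{-4})\frac{D_\infty(1/2+u)}{D_\infty(1/2)}e^{u^2}\frac{1-4u^2}{u},\\
R_1(u)&=\sum_M\sum_\pm\sum_{c,m\geq1}\sum_{U,V}\frac{H^\pm(UMM^\top U^\top,V^{-1}V^{-\top};c)}{(\det M)^{1+u}c^{3/2}m^{1/2}}J_\ell\Big(\frac{4\pi\det M}{cm}\Big),\\
R_2(u)&=\sum_M\sum_{C\in M_2^*(\Z)}\frac{K(MM^\top;C)}{|\det M|^{1+u}|\det C|^{3/2}}\mathcal{J}(C^{-1}M).
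\end{align*}
From $|\Gamma(x+iy)|\leq\Gamma(x)$ for $x>0$ and Stirling's formula we get
\begin{equation}\label{G}
\mathcal{G}(u)\lesssim k^{2\sigma}e^{-(\Im u)^2}\qquad(-1/4\leq\sigma\leq6,\ |u|\geq1/4).
\end{equation}

In the diagonal term we move the contour to $\sigma=-1/4$, where the integral is $O(k^{-1/2})$. The residue of $\mathcal{G}$ at $u=0$ is
\[
L'(3/2,\chi_{-4})+L(3/2,\chi_{-4})\Big(2\gamma+\frac{D_\infty'}{D_\infty}(1/2)\Big).
\]
Since $\frac{\Gamma'}{\Gamma}(1/4)=-\gamma-\frac\pi2-3\log2$, we have
\[
\frac{D_\infty'}{D_\infty}(1/2)=2\log k-\frac\gamma2-\frac\pi4-\frac72\log2-\frac52\log\pi+O(k^{-1}),
\]
and we obtain the main term of Theorem \ref{thm1}.

In the next two sections we show that $R_1$ extends holomorphically to $1/2<\sigma<7$, and that
\begin{align}
R_1(u)&\lesssim k^{-1-\sigma}&&(1/2+\varepsilon\leq\sigma\leq6),\label{R1}\\
R_2(u)&\lesssim k^{-25/2}&&(\sigma=6).\label{R2}
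\end{align}
For $R_1$ we move the contour in \eqref{start} to $\sigma=1/2+\varepsilon$, and for $R_2$ we stay on $\sigma=6$. By \eqref{G} the two contributions are $O(k^{-1/2+\varepsilon})$ and $O(k^{-1/2})$. This gives \eqref{main1}.

The lifts are treated as in \cite[Section 3]{BD}. If $F$ is the lift of $f$, then by \cite[Theorem 3.11]{DPSS} (see also \cite[Section 1]{Bl})
\[
\omega_F\asymp\frac{L(1/2,f\times\chi_{-4})}{k^3L(1,\mathrm{sym}^2f)}\ll k^{-5/2+\varepsilon},
\]
where we used the convexity bound in the numerator and $L(1,\mathrm{sym}^2f)\gg k^{-\varepsilon}$ \cite{HL}. Moreover, \eqref{lift} and the functional equation of $L(s,f)$ give $D(1/2,F)\ll k|L(1,f)|^2\ll k^{1+\varepsilon}$. As there are $O(k)$ lifts, they contribute $O(k^{-1/2+2\varepsilon})$ to $\mathcal{M}_k$. Now \eqref{main2} follows from \eqref{main1} and \eqref{boech}, because the first factor in \eqref{boech} is independent of $F$ and equals $16\pi^5k^{-3}(1+O(k^{-1}))$.

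\section{The rank one term}

The product $N=UM$ runs over $M_2^+(\Z)$ modulo left multiplication by $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. Choose one vector from each pair $\pm\vb$ of primitive row vectors in $\Z^2$, and complete it to a matrix $\left(\begin{smallmatrix}\va\\\vb\end{smallmatrix}\right)\in\SL_2(\Z)$. Then a system of representatives is
\[
N=\begin{pmatrix}n\va+j\vb\\\rho\vb\end{pmatrix},\qquad n,\rho\geq1,\quad0\leq j<\rho,
\]
and we have $\det N=n\rho$ and $m=\rho^2|\vb|^2$. Writing $S=V^{-1}V^{-\top}$ and $\alpha=4\pi\rho/(cm)$, we obtain
\begin{equation}\label{R1sum}
R_1(u)=\sum_\pm\sum_{c,\vb,\rho,j,V}\frac{\Sigma(u)}{c^{3/2}m^{1/2}},\qquad\Sigma(u)=\Big(\frac\alpha\rho\Big)^{1+u}\sum_{n\geq1}H^\pm(NN^\top,S;c)\,h_u(\alpha n).
\end{equation}
The rearrangement is justified on $\sigma=6$ by the bounds $|H^\pm|\leq c^2$ and $J_\ell(x)\ll_kx^3$. Each $\Sigma(u)$ is holomorphic for $\sigma>0$.

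Fix all summation variables except $n$. The off-diagonal entry of $NN^\top$ is a linear polynomial in $n$. Hence \eqref{defH} shows that $H^\pm(NN^\top,S;c)=e(\beta n+\beta')G(n)$ for certain $\beta,\beta'\in\R$, where
\[
G(n)=\sum_{\substack{d_1,d_2\bmod c\\(d_1,c)=1}}e\Big(\frac{\overline{d_1}\,|n\va+(j\mp\rho d_2)\vb|^2+s_1d_1+s_2d_2}{c}\Big)
\]
has period $c$. As $h_u$ vanishes on $(-\infty,0]$, we may sum over all $n\in\Z$, and Poisson summation gives
\[
\Sigma(u)=\frac{e(\beta')}{\rho}\Big(\frac{4\pi}{cm}\Big)^{u}\sum_{\nu\in\Z}\widehat G(\nu)\,\tilde h_u\Big(\frac{im}{2\rho}(\nu-c\beta)\Big),\qquad\widehat G(\nu)=\frac1c\sum_{n\bmod c}G(n)e\Big(\frac{\nu n}c\Big).
\]
For fixed $d_1$, the sum over $(n,d_2)$ in $\widehat G(\nu)$ has the shape considered in Lemma \ref{gauss}, with $B$ the Gram matrix of $\va$ and $\mp\rho\vb$. Since $\det B=\rho^2$, summing trivially over $d_1$ yields $|\widehat G(\nu)|\leq2\rho c$. The arguments of $\tilde h_u$ are spaced by $m/(2\rho)\geq1/2$, so \eqref{hu} implies
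\[
\Sigma(u)\lesssim c\,(cm)^{-\sigma}k^{-1-\sigma}\qquad(1/2\leq\sigma\leq7).
\]
There are $\rho$ values of $j$ and $O(m^{\varepsilon/2})$ matrices $V$. For $1/2+\varepsilon\leq\sigma\leq7$ the outer sum in \eqref{R1sum}, taken with absolute values, is therefore
\[
\lesssim k^{-1-\sigma}\sum_{c,\vb,\rho}\frac{\rho\,m^{\varepsilon/2}}{(cm)^{1+\varepsilon}}=k^{-1-\sigma}\sum_{c,\vb,\rho}\frac1{c^{1+\varepsilon}\rho^{1+\varepsilon}|\vb|^{2+\varepsilon}}\ll k^{-1-\sigma}.
\]
The convergence is locally uniform in $u$. This proves both the holomorphic continuation and \eqref{R1}.

\section{The rank two term}

Throughout this section $\sigma=6$.

\subsection{Separation of variables}
The following estimate contains all the cancellation that we need.

\begin{lemma}\label{lattice}
Let $0<\lambda\leq4\pi$, and let $\Lambda,\Lambda'\subseteq\C$ be translates of $\lambda\Z[i]$. Then, uniformly in $\lambda,\Lambda,\Lambda'$,
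\[
\lambda^4\sum_{z\in\Lambda}\sum_{w\in\Lambda'}\Phi(z,w)\lesssim k^{-25/2}.
\]
\end{lemma}

\begin{proof}
We apply \eqref{gamma} with $2x$ in place of $x$, and then Fourier inversion to $h_0(x)e^{-\delta x}$. This gives
\[
h_u(x)=\frac{2^u}{2\pi\Gamma(u)}\int_0^\infty\int_\R\tilde h_0(\delta-it)\,e^{-(\delta+it)x}\,dt\;\delta^{u-1}\,d\delta\qquad(x\geq0),
\]
both sides being zero for $x=0$. We use this for the first factor of $\Phi$. For the second factor we use $h_u(y)=\frac1{2\pi}\int_\R\tilde h_u(-it')e^{-it'y}\,dt'$, which holds for all $y\in\R$. With
\[
p=\delta+i(t+t'),\qquad q=\delta+i(t-t')
\]
we arrive at
\begin{equation}\label{sep}
\Phi(z,w)=\int_0^\infty\int_{\R^2}\phi(\delta,t,t')\,e^{-p|z|}e^{-q|w|}\,dt\,dt'\,d\delta,
\end{equation}
where
\begin{equation}\label{phi}
\phi(\delta,t,t')=\frac{2^u\delta^{u-1}}{4\pi^2\Gamma(u)}\tilde h_0(\delta-it)\tilde h_u(-it')\lesssim\frac{k^{-8}\,\delta^5(1+\delta)^{6-\ell}}{(1+|p|)^3(1+|q|)^3}.
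\end{equation}
The last bound follows from Lemma \ref{laplace}, since $1+|p|$ and $1+|q|$ are both at most $(1+|\delta-it|)(1+|t'|)$.

The integral of $e^{-\delta(|z|+|w|)}$ over $\C^2$, and $\lambda^4$ times its sum over $\Lambda\times\Lambda'$, are $O(1+\delta^{-4})$. In view of \eqref{phi} we may therefore sum and integrate \eqref{sep} under the integral sign. In the notation of Lemma \ref{circle} we get
\[
\lambda^4\sum_{\Lambda\times\Lambda'}\Phi-\int_{\C^2}\Phi=\int_0^\infty\int_{\R^2}\phi(\delta,t,t')\Big(\frac{2\pi}{p^2}E_{\Lambda'}(q)+\frac{2\pi}{q^2}E_\Lambda(p)+E_\Lambda(p)E_{\Lambda'}(q)\Big)dt\,dt'\,d\delta.
\]
We insert \eqref{phi} and take $\Im p$ and $\Im q$ as variables of integration. By Lemma \ref{circle}, the formula $\int_{(\delta)}|p|^{-2}|dp|=\pi/\delta$ and \eqref{beta}, the right side is
\[
\lesssim k^{-8}\int_0^\infty\big(\delta^{-3/2}+\delta^{-1}\big)\,\delta^5(1+\delta)^{6-\ell}\,d\delta\ll k^{-8}\big(k^{-9/2}+k^{-5}\big)\ll k^{-25/2}.
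\]
Together with Lemma \ref{zero} this proves the claim.
\end{proof}

\subsection{Reduction to lattice sums}
For $M,C\in M_2^*(\Z)$ put $X=C^{-1}M$. Then
\[
K(MM^\top;C)=\sum e\big(\tr(X^\top C^\top AX+C^{-1}D)\big)=:K_C(X).
\]
We read off two invariance properties from this formula.

First, let $U\in\GL_2(\Z)$. The matrix $\mathrm{diag}(U^{-\top},U)\in\Sp_4(\Z)$ normalizes $\Gamma_\infty$. Left multiplication by it replaces $(A,C,D)$ with $(U^{-\top}A,UC,UD)$, and so it preserves $C^\top A$ and $C^{-1}D$. Hence the terms of $R_2(u)$ are invariant under $(M,C)\mapsto(UM,UC)$. Since $\SL_2(\Z)\backslash M_2^+(\Z)=\GL_2(\Z)\backslash M_2^*(\Z)$, we can transfer the quotient from $M$ to $C$ and obtain
\begin{equation}\label{R2sum}
R_2(u)=\sum_{C\in\GL_2(\Z)\backslash M_2^*(\Z)}\frac1{|\det C|^{5/2+u}}\sum_{\substack{X\in C^{-1}M_2(\Z)\\\det X\neq0}}K_C(X)\frac{\mathcal{J}(X)}{|\det X|^{1+u}}.
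\end{equation}
Absolute convergence is checked at the end of the proof.

Secondly, $K_C$ is periodic modulo $M_2(\Z)$ on the lattice $C^{-1}M_2(\Z)$. Indeed, $C^\top A$ is symmetric and $CX$ is integral, so replacing $X$ by $X+Y$ with $Y\in M_2(\Z)$ changes the phase by
\[
2\tr\big((CX)^\top AY\big)+\tr(Y^\top C^\top AY)\in\Z.
\]

We now identify $M_2(\R)$ with $\C^2$ by writing
\[
X=\begin{pmatrix}\Re(z+w)&\Im(w-z)\\\Im(z+w)&\Re(z-w)\end{pmatrix}.
\]
Then $\Z[i]^2$ is a sublattice of index $4$ in $M_2(\Z)$. We have $\det X=|z|^2-|w|^2$ and $\tr XX^\top=2|z|^2+2|w|^2$, so the singular values of $X$ are $|z|+|w|$ and $\big||z|-|w|\big|$. Thus, with $\lambda=4\pi\sin\theta$,
\begin{equation}\label{JPhi}
\frac{\mathcal{J}(X)}{|\det X|^{1+u}}=\int_0^{\pi/2}\lambda^{2+2u}\big(\Phi(\lambda z,\lambda w)+\Phi(\lambda w,\lambda z)\big)\sin\theta\,d\theta.
\end{equation}
The right side vanishes if $\det X=0$, so after inserting it into \eqref{R2sum} we can drop the condition $\det X\neq0$. Since $\lambda^{2+2u}\ll\lambda^4$, Lemma \ref{lattice} shows that the sum of \eqref{JPhi} over any translate of $\Z[i]^2$ is $\lesssim k^{-25/2}$.

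If $|\det C|=d$, then $C^{-1}M_2(\Z)$ is a union of $4d^2$ such translates. On each of them $K_C$ is constant and of absolute value at most $d^{3/2}$. The number of classes $C$ with $|\det C|=d$ is $\sum_{a\mid d}a\leq d^2$. Hence
\[
R_2(u)\lesssim k^{-25/2}\sum_{d\geq1}\frac{d^2\cdot d^2\cdot d^{3/2}}{d^{17/2}}\ll k^{-25/2}.
\]
By \eqref{defPhi} we have $\lambda^4\sum_{\Lambda\times\Lambda'}|\Phi|\ll_k1$ uniformly in $\lambda,\Lambda,\Lambda'$. The same count, with this bound in place of Lemma \ref{lattice}, shows that all sums and integrals in this subsection converge absolutely. This establishes \eqref{R2}, and with it Theorem \ref{thm1}. \qed

\end{document}
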